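\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Commuting Galton-Watson processes:\\ means and minimal family sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maximal families of offspring distributions on the positive integers, with finite means, whose generating functions commute under composition. The Galton-Watson processes in such a family share one limit law, and these families underlie the theory of stability under random summation. By work of Bunge, the means form a closed multiplicative semigroup in $[1,\infty)$ containing $1$. We show that every non-trivial semigroup of this kind occurs, for offspring distributions with moments of all orders. We also determine the possible pairs of means and minimal family sizes. Apart from the deterministic family and the families that allow a single child, the pairs are $(n^{1/\beta},n)$, $n\in D$, where $\beta\in(0,1)$ and the non-trivial multiplicative semigroup $D\ni 1$ of integers can be prescribed freely. The Chebyshev families of Klebanov, Kakosyan, Rachev and Temnov have $\beta=1/2$.

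\emph{AMS 2020 subject classifications: 60J80, 60E07, 39B12.}
\end{abstract}

\section{Introduction}

A Galton-Watson process $(Z_k,k\ge 0)$ with $Z_0=1$ is specified by the generating function $f(z)=\bE(z^N)$ of the number $N$ of children of an individual, and $Z_k$ has the $k$th iterate $f^{\circ k}$ as its generating function, see e.g.\ \cite{AtN}. In this paper, a \emph{generating function} is always that of a random variable in $\bN=\{1,2,\ldots\}$. We write $\cP$ for the set of generating functions with finite \emph{mean} $m(f)=f'(1)$, and $d(f)=\min\{j\colon\bP(N=j)>0\}$ for the \emph{minimal family size}. If $f\in\cP$ is not the identity, then $Z_k$, suitably normalised, converges to a positive random variable $W$, and
\begin{equation}\label{stable}
W_1+\cdots+W_N\overset{\rm(d)}{=}m(f)W
\end{equation}
for independent copies $W_j$ of $W$, independent of $N$.

A \emph{commutative family} is a set $\cG\subset\cP$ such that $f\circ g=g\circ f$ for all $f,g\in\cG$. It is \emph{maximal} if it is contained in no larger one. Commutativity is what allows one $W$ to satisfy (\ref{stable}) for many different $N$. It is therefore the standing assumption in the theory of normal, stable and infinitely divisible laws under random summation \cite{Bun96,GnK}. The standard examples are
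\begin{itemize}
\item the iterates of a single $f\in\cP$, with means $m(f)^k$, $k\ge 0$;
\item the marginals of a continuous-time Markov branching process, such as the geometric distributions, with all means in $[1,\infty)$;
\item the monomials $z^n$, $n\in\bN$, with means $n$;
\item the functions $1/T_n(1/z)$, $n\in\bN$, where $T_n$ is the $n$th Chebyshev polynomial, with means $n^2$ and minimal family sizes $n$.
\end{itemize}
The last example is due to Klebanov, Kakosyan, Rachev and Temnov \cite{KKRT}. They raised the problem of describing commuting generating functions that are not iterates of a common one, and they treated rational functions. The following general facts are essentially known, see Bunge \cite{Bun96} and Sarantsev \cite{Sar}. We include the short proof in Section \ref{secpoincare}.

\begin{theo}[cf.\ \cite{Bun96,Sar}]\label{thm1}
Let $f\in\cP$ be different from the identity, and let $\varphi(s)=\bE(e^{-sW})$. Then $f$ lies in a unique maximal commutative family $\cG$. It consists of those functions $g_m(z)=\varphi(m\varphi^{-1}(z))$, $m\ge 1$, that are generating functions, and $g_m\in\cG$ has mean $m$. The set $S(\cG)$ of means is a closed multiplicative semigroup containing $1$. There is $\beta\in[0,1]$ such that
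$$d(g)=m(g)^\beta\qquad\mbox{for all $g\in\cG$,}$$
and $\beta=1$ if and only if $\cG=\{z^n,n\in\bN\}$.
\end{theo}

We call $\beta$ the \emph{exponent} of $\cG$. The cases $\beta=0$ and $\beta>0$ are known as the Schr\"oder case and the B\"ottcher case. In the present paper we determine all pairs $(S(\cG),\beta)$ that occur. It turns out that Theorem \ref{thm1} lists the only restrictions.

\begin{theo}\label{thm2}
For a set $S\subset[1,\infty)$ other than $\{1\}$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] There is a maximal commutative family $\cG$ with exponent $0$ and $S(\cG)=S$.
\item[\rm(ii)] The set $S$ is a closed multiplicative semigroup containing $1$.
\end{enumerate}
If these hold, then for each $\alpha\in(0,1)$ the family can be chosen such that all its distributions have finite moments of all orders, and the one with mean $m$ gives probability $m^{-\alpha}$ to a single child.
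\end{theo}

For the family of Theorem \ref{thm2}, we can take $\bE(W)=1$, and $S$ is exactly the set of $m$ for which $mW$ is distributed as a random sum of copies of $W$. Examples are $S=\{2^i3^j,i,j\ge 0\}$, or $S=\{1\}\cup C\cup[4,\infty)$ for a Cantor set $C\subset[2,3]$.

\begin{theo}\label{thm3}
For $\beta\in(0,1)$ and a set $D\subset\bN$ other than $\{1\}$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] There is a maximal commutative family $\cG$ with exponent $\beta$ and $S(\cG)=\{n^{1/\beta},n\in D\}$.
\item[\rm(ii)] The set $D$ is a multiplicative semigroup containing $1$.
\end{enumerate}
\end{theo}

In particular, given integers $d_1,d_2\ge 2$ and reals $m_1\ge d_1$ and $m_2\ge d_2$, there are two commuting generating functions with these minimal family sizes and means if and only if $\log d_1/\log m_1=\log d_2/\log m_2$. In the special case $D=\bN$ and $\beta\le 1/2$, an explicit family is
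\begin{equation}\label{explicit}
f_n(z)=1-\left(1-\left(1-(1-z)^\beta\right)^n\right)^{1/\beta},\qquad n\in\bN.
\end{equation}

Let us compare these results with earlier work. Whether $S(\cG)=[1,\infty)$ is the embedding problem studied by Karlin and McGregor \cite{KaM}. The non-trivial semigroups collected in the recent account \cite{Sar} are those of the four examples above. The non-rational families in \cite{KKRT} are conjugates of the geometric and Chebyshev families, with the same means and exponents. We know of no earlier family with two multiplicatively independent means and an exponent other than $0$, $1/2$ or $1$. Valero and Ginebra \cite{VaG} parametrise commutative families by $\bP(N=1)$, without assuming finite means. They characterise the families with parameter set $(0,1]$ and show that a parameter set with interior points contains an interval $(0,\theta]$. They leave open the characterisation of the other types. By Theorem \ref{thm2}, the parameter set can be any non-trivial relatively closed subsemigroup of $(0,1]$ containing $1$. We stress that we classify the invariants $(S(\cG),\beta)$, and do not give a procedure that computes $S(\cG)$ from a given $f$, as asked for in \cite{VaG}.

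Both theorems are proved by conjugating a known family. We choose the conjugacy such that the size-biased offspring distributions are shifted compound Poisson distributions. Positivity of their L\'evy measures is then a \emph{linear} condition. L\'evy measures that are monotone only along a given semigroup are familiar from the related theory of Urbanik's decomposability semigroups, see \cite{Bun97,Ili}. In our setting, a negative part of the L\'evy measure may be smoothed out by composition, and much of the work consists in controlling this effect.

Section \ref{secprel} contains the proof of Theorem \ref{thm1}, the conjugation and some moment bounds. In Section \ref{secschroeder} we conjugate Markov branching semigroups and prove Theorem \ref{thm2}. In Section \ref{secboettcher} we conjugate the monomials and prove Theorem \ref{thm3}.

\section{Preliminaries}\label{secprel}

For real power series, we write $A\preceq B$ if $[y^j]A\le[y^j]B$ for all $j$, where $[y^j]A$ is the coefficient of $y^j$ in $A$. This order is preserved by differentiation, by multiplication by a series $\succeq 0$, and by substitution of a generating function for $y$. We write $(j)_p=j(j-1)\cdots(j-p+1)$.

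\subsection{The common limit law and the proof of Theorem \ref{thm1}}\label{secpoincare}

Let $f\in\cP$ be different from the identity. By the Seneta-Heyde theorem \cite[Section I.10]{AtN}, there are constants $c_k\rightarrow\infty$ such that $Z_k/c_k$ converges almost surely to some $W\in(0,\infty)$. Hence
$$f^{\circ k}(e^{-s/c_k})\rightarrow\varphi(s)\qquad\mbox{locally uniformly in $s\ge 0$,}$$
and $\varphi$ is a decreasing homeomorphism from $[0,\infty]$ onto $[0,1]$.

\begin{lemm}\label{lempoincare}
Let $g$ be an increasing homeomorphism of $[0,1]$ that commutes with $f$ and has a left derivative $m\in(0,\infty]$ at $1$. Then $m<\infty$ and $g(\varphi(s))=\varphi(ms)$ for all $s\ge 0$.
\end{lemm}
\begin{proof}
For $s>0$, we have $g(e^{-s/c_k})=e^{-s_k/c_k}$ with $s_k\rightarrow ms$. Therefore
$$g(\varphi(s))=\lim_{k\rightarrow\infty}f^{\circ k}\left(g(e^{-s/c_k})\right)=\varphi(ms),$$
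where we use monotonicity if $m=\infty$. The left-hand side is positive, so $m<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The functions $g_m$ satisfy $g_m\circ g_{m'}=g_{mm'}$. By Lemma \ref{lempoincare}, any generating function that commutes with $f$ has a finite mean $m$ and equals $g_m$. This applies to $f$ itself, so all $g_m$ commute with $f$. The description of $\cG$ and the semigroup property follow. As $g_m(z)$ is continuous in $(m,z)$, the continuity theorem for generating functions shows that $S(\cG)$ is closed.

The minimal family size is the order of the zero at $0$, so it is multiplicative under composition. It is non-decreasing in $m$, because $g_m\ge g_{m'}$ for $m\le m'$. So $m(f)^j\le m(g)^k\le m(f)^{j+1}$ implies $d(f)^j\le d(g)^k\le d(f)^{j+1}$. Letting $k\rightarrow\infty$, we find $d(g)=m(g)^\beta$ with $\beta=\log d(f)/\log m(f)$. Finally, $d(g)\le m(g)$, with equality exactly for monomials, and all monomials commute.
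\end{proof}

\subsection{Conjugation}

Let $E$ be a real power series that converges in the open unit disc, with $E(0)=0$ and $c=\int_0^1e^{-E(y)}dy<\infty$. We associate with $E$ the homeomorphisms of $[0,1]$
\begin{equation}\label{psih}
\psi(y)=\psi_E(y)=\frac{1}{c}\int_0^ye^{-E(x)}dx\qquad\mbox{and}\qquad h=h_E=\psi_E^{-1}.
\end{equation}
Then $h'=ce^{E\circ h}$. For $F\in\cP$, the conjugate $f=\psi\circ F\circ h$ satisfies
\begin{equation}\label{deriv}
f'=\left(F'e^{E-E\circ F}\right)\circ h\qquad\mbox{on $[0,1)$.}
\end{equation}
If $h$ is a generating function, then $f$ is holomorphic in the unit disc. Since $f(0)=0$ and $f(1-)=1$, it is then a generating function if and only if $f'\succeq 0$.

For any power series $G$ converging in the unit disc, induction on $p\ge 1$ gives
\begin{equation}\label{Qp}
(G\circ h)^{(p)}=c^p\left(e^{pE}Q_p\right)\circ h,\qquad\mbox{where }Q_1=G'\mbox{ and }Q_{p+1}=Q_p'+pE'Q_p.
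\end{equation}
Part (a) of the next lemma is familiar from the enumeration of increasing trees \cite{BFS}.

\begin{lemm}\label{lemconj}
\begin{enumerate}
\item[\rm(a)] If $E\succeq 0$, then $h_E$ is a generating function.
\item[\rm(b)] Suppose that $h_E$ is a generating function, and that $\Delta$ converges in the unit disc, with $\Delta(0)=0$ and $\Delta\circ h_E\succeq 0$. Then $h_{E+\Delta}=h_E\circ g$ for a generating function $g$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) By (\ref{Qp}) with $G(y)=y$, all derivatives of $h$ are non-negative on $[0,1)$. Such a function is the sum of a power series with non-negative coefficients \cite[Section VII.2]{Fel}. Also $h(0)=0$ and $h(1-)=1$.

(b) A change of variables gives $\psi_{E+\Delta}\circ h_E=\psi_{\Delta\circ h_E}$. By (a), we can take $g=h_{\Delta\circ h_E}$.
\end{proof}

\subsection{Markov branching semigroups and moment bounds}

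Let $\alpha\in(0,1)$, and let $\nu(y)=\sum_{j\ge 1}\nu_jy^j$ satisfy
\begin{equation}\label{nu}
\nu\succeq 0,\qquad\nu(0)=0,\qquad\nu(1)=1+\alpha,\qquad\int_0^1\nu(y)dy=\alpha.
\end{equation}
Consider the Markov branching process in which each individual is replaced by $j+1$ individuals at rate $\nu_j/(j+1)$, hence branches at total rate $\alpha$. Its generating functions $(F_t,t\ge 0)$ form a composition semigroup and solve $\partial_tF_t=\int_0^{F_t}\nu(x)dx-\alpha F_t$, see \cite[Chapter III]{AtN}. Differentiating in $y$, we obtain
\begin{equation}\label{Ft}
F_t'(y)=\exp\left\{-\alpha t+\int_0^t\nu(F_s(y))ds\right\},\qquad\mbox{and in particular }m(F_t)=e^t.
\end{equation}
For $A\succeq 0$ with $A(0)=0$, we set $M_p(A)=\sum_{j\ge 1}j^p[y^j]A$.

\begin{lemm}\label{lemmom}
Let $p\in\bN$.
\begin{enumerate}
\item[\rm(a)] For any generating function $g$, we have $M_p(A\circ g)\le M_p(A)M_p(g)$.
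\item[\rm(b)] For $s>0$, we have $M_p(F_s)\le\exp\{2^{p-1}M_{p-1}(\nu)s\}$.
\item[\rm(c)] If $E\succeq 0$ and $M_p(E)\le K$, then $M_{p+1}(h_E)$ is bounded in terms of $p$ and $K$ only.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) Minkowski's inequality gives $M_p(g^j)\le j^pM_p(g)$.

(b) Since $(k+j)^p-k^p\le k^{p-1}(1+j)^p$, the generator of the process maps $k\mapsto k^p$ to a function bounded by $k^p\sum_j\nu_j(1+j)^{p-1}\le 2^{p-1}M_{p-1}(\nu)k^p$. Now stop the process when it first exceeds a given level, and apply the lemmas of Gronwall and Fatou.

(c) By (\ref{Qp}), the derivatives of $h$ at $1$ up to order $p+1$ are universal polynomials in $ce^{E(1)}\le e^K$ and $E'(1),\ldots,E^{(p)}(1)\le K$.
\end{proof}

\section{Conjugates of Markov branching semigroups: the Schr\"oder case}\label{secschroeder}

Fix $\alpha\in(0,1)$ and a closed additive semigroup $T\subset[0,\infty)$ with $0\in T$ and $T\neq[0,\infty)$. We will construct $\nu$ and $E\succeq 0$ such that $\psi_E\circ F_t\circ h_E$ is a generating function exactly for $t\in T$.

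\subsection{Construction of the semigroup and of the conjugacy}\label{secconstr}

Write the open set $(0,\infty)\setminus T$ as a union of compact intervals $I_i$, $i\ge 1$. Let $\delta_i={\rm dist}(I_i,T)/5$ and $L_i=\max I_i+5\delta_i$, and let $H_i\colon\bR\rightarrow\{0,1\}$ be the indicator function of
$$(T+[0,4\delta_i])\cup[L_i,\infty).$$
This set is mapped into itself by adding any $t\in T$. It contains $[0,4\delta_i]$, and it misses $[t,t+4\delta_i]$ for $t\in I_i$. Hence
\begin{align}
H_i(s)-H_i(s-t)&\ge 0&&\mbox{for $t\in T$ and $s\in\bR$,}\label{Hplus}\\
H_i(s)-H_i(s-t)&=-1&&\mbox{for $t\in I_i$ and $s\in[t,t+4\delta_i]$.}\label{Hminus}
\end{align}

Fix an integer $\ell>1/\alpha$. Since $1/(\ell+1)<\alpha/(1+\alpha)<1/2$, there is $\varepsilon_0\in(0,1)$ with the following property. For every $R\succeq 0$ with $R(0)=0$ and $R(1)\le\varepsilon_0$, there is a unique polynomial $\nu_R(y)=c_1y+c_2y^\ell$ such that $\nu_R+R$ satisfies the two normalisations in (\ref{nu}), and it has $c_1,c_2>0$. These two coefficients are affine functions of $R(1)$ and $\int_0^1R(y)dy$.

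We will choose integers $n_1<n_2<\cdots$ recursively. Set $\varepsilon_i=n_i^{-i-1/2}$ for $i\ge 1$, $K_0=2$ and
$$w_{p,i}=(1+L_i)\exp\{2^{p-1}K_{p-1}L_i\},\qquad K_p=1+2\ell^p+\sum_{1\le i<p}n_i^pw_{p,i},\qquad p\ge 1.$$
Then $K_p$ and $w_{p,i}$ increase with $p$, and \emph{$K_i$ does not depend on $n_i,n_{i+1},\ldots$}. We require $n_i$ to be so large that
\begin{equation}\label{choice}
n_i^{-1/2}w_{i,i}\le 2^{-i}\varepsilon_0\qquad\mbox{and}\qquad\varepsilon_i(1+L_i)\le 2^{-i}\varepsilon_{i-1}^2.
\end{equation}
One more lower bound on $n_i$, in terms of $n_1,\ldots,n_{i-1}$, will be imposed in Proposition \ref{propgap}.

\begin{lemm}\label{lemfix}
There is $\nu$ as in {\rm(\ref{nu})} whose semigroup $(F_t,t\ge 0)$ is such that
\begin{equation}\label{fix}
\nu=\nu_R+R,\qquad\mbox{where }R=\sum_{i\ge 1}\varepsilon_i(F_{L_i})^{n_i}.
\end{equation}
Moreover, we have $M_p(\nu)\le K_p$ and $M_p(E)\le K_p$ for all $p\ge 1$, where
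\begin{equation}\label{defE}
E=\sum_{i\ge 1}\varepsilon_i\int_0^{L_i}H_i(s)(F_s)^{n_i}ds.
\end{equation}
\end{lemm}
\begin{proof}
For any $\nu$ as in (\ref{nu}), define $R$ and $E$ by these formulas. Then $R(1)\le\varepsilon_0$, and we can set $\Phi(\nu)=\nu_R+R$. If $M_{p-1}(\nu)\le K_{p-1}$, then Lemma \ref{lemmom} and (\ref{choice}) give
\begin{equation}\label{mombound}
\max\{M_p(\Phi(\nu)),M_p(E)\}\le 2\ell^p+\sum_{i<p}n_i^pw_{p,i}+\sum_{i\ge p}n_i^{-1/2}w_{i,i}\le K_p.
\end{equation}
Let $\cK$ be the set of $\nu$ that satisfy (\ref{nu}) and $M_1(\nu)\le K_1$. This is a non-empty compact convex set of summable sequences, on which convergence in norm is the same as convergence of each coefficient. By (\ref{mombound}) for $p=1$, we have $\Phi(\cK)\subset\cK$. Each coefficient of $F_t$ solves a finite system of forward equations, and so depends continuously on finitely many $\nu_j$. Hence $\Phi$ is continuous on $\cK$, and Schauder's theorem provides a fixed point. The moment bounds follow from (\ref{mombound}) by induction on $p$.
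\end{proof}

From now on, $\nu$ and $E$ are as in Lemma \ref{lemfix}. By Lemma \ref{lemconj}, $h=h_E$ is a generating function. Let $f_t=\psi\circ F_t\circ h$ for $t\ge 0$. By (\ref{deriv}) and (\ref{Ft}),
\begin{equation}\label{ft}
f_t'=e^{-\alpha t}\exp\{\Lambda_t\circ h\},\qquad\mbox{where }\Lambda_t=\int_0^t\nu\circ F_s\,ds+E-E\circ F_t.
\end{equation}
The purpose of (\ref{fix}) is that $\int_0^tR\circ F_s\,ds$ extends the $i$th integral in (\ref{defE}) from $[0,L_i]$ to $[0,L_i+t]$. Thus
\begin{equation}\label{Lambda}
\Lambda_t=\int_0^t\nu_R\circ F_s\,ds+\sum_{j\ge 1}\varepsilon_j\int_0^{L_j+t}\big(H_j(s)-H_j(s-t)\big)(F_s)^{n_j}ds.
\end{equation}
By (\ref{Hplus}), we have $\Lambda_t\succeq 0$ for $t\in T$, so $f_t$ is a generating function for all $t\in T$.

\subsection{Negative coefficients outside the semigroup}

\begin{prop}\label{propgap}
If each $n_i$ is chosen large enough in terms of $n_1,\ldots,n_{i-1}$, then $f_t$ is not a generating function for any $t\in(0,\infty)\setminus T$.
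\end{prop}
\begin{proof}
Let $t\in I_i$, and abbreviate $n=n_i$, $\varepsilon=\varepsilon_i$ and $\delta=\delta_i$. We denote by $C$ constants that may depend on $\alpha$, $\ell$, $i$, $(L_j,\delta_j)_{j\le i}$ and $n_1,\ldots,n_{i-1}$, but not on $t$ or $n_i,n_{i+1},\ldots$. By Lemmas \ref{lemmom} and \ref{lemfix},
\begin{equation}\label{apriori}
M_{i+1}(F_s\circ h)\le C\qquad\mbox{for all }s\le 2\max\{L_1,\ldots,L_i\}.
\end{equation}
Write $\Lambda_t=\Lambda^+-\Lambda^-$, where $\Lambda^-$ collects the negative parts of the differences $H_j(s)-H_j(s-t)$ in (\ref{Lambda}). Suppose that $f_t'\succeq 0$. As $e^{\alpha t}f_t'$ has constant term $1$, (\ref{ft}) and (\ref{Hminus}) yield
\begin{equation}\label{compare}
e^{\Lambda^+\circ h}=e^{\alpha t}f_t'\,e^{\Lambda^-\circ h}\succeq\Lambda^-\circ h\succeq\varepsilon\int_{t+3\delta/2}^{t+5\delta/2}(F_s\circ h)^nds.
\end{equation}
We will sum the coefficients of both sides over the degrees in the window
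$$V=[n\theta e^{t+\delta},n\theta e^{t+3\delta}],\qquad\mbox{where }\theta=h'(1)\ge 1.$$

Let $Y_s$ have generating function $(F_s\circ h)^n$. For $s\le 2L_i$, it has mean $n\theta e^s$ and variance at most $Cn$. If $s\in[t+3\delta/2,t+5\delta/2]$, this mean is at distance at least $n\delta/2$ from the complement of $V$. By Chebyshev's inequality, the sum for the right-hand side of (\ref{compare}) is at least $\varepsilon\delta(1-C/n)$.

For the left-hand side, split $\Lambda^+\circ h=A+B+B^*$, where $B$ comes from the term $j=i$ of (\ref{Lambda}), $B^*$ from the terms $j>i$, and $A$ from the rest. Then $M_{i+1}(A)\le C$ by (\ref{apriori}), while $B(1)\le C\varepsilon$, and $B^*(1)\le C\varepsilon^2$ by (\ref{choice}). In particular $e^{A(z)}=e^{A(1)}\bE(z^X)$, where $A(1)\le C$ and $X$ is compound Poisson with $\bE(X^{i+1})\le C$. We take $X$ independent of the $Y_s$, and write
$$e^{\Lambda^+\circ h}=e^A+e^AB+e^A\left(e^{B+B^*}-1-B\right).$$
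The first term contributes at most $C\,\bP(X\ge n)\le Cn^{-i-1}$ to the window. The third term has non-negative coefficients of total sum at most $C\varepsilon^2$. By (\ref{Hminus}), the second term contributes at most
$$C\varepsilon\int_{[0,2L_i]\setminus[t,t+4\delta]}\bP(X+Y_s\in V)ds\le\frac{C\varepsilon}{n},$$
because for these $s$ the point $n\theta e^s$ is at distance at least $n\delta$ from $V$, and $\bE((X+Y_s-n\theta e^s)^2)\le Cn$. Since $\varepsilon=n^{-i-1/2}$, we conclude that
$$\delta(1-C/n)\le Cn^{-1/2}.$$
This is false once $n=n_i$ exceeds a bound that does not depend on $t\in I_i$ or on $n_i,n_{i+1},\ldots$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

${\rm(i)}\Rightarrow{\rm(ii)}$: This is part of Theorem \ref{thm1}.

${\rm(ii)}\Rightarrow{\rm(i)}$: Let $T=\log S$. If $T=[0,\infty)$, take $R=0$, $\nu=\nu_R$ and $E=0$. Otherwise, use the construction above. In both cases, $f_t$ is a generating function if and only if $t\in T$. The $f_t$, $t\ge 0$, are commuting homeomorphisms of $[0,1]$. Since $E(1)<\infty$, (\ref{deriv}) and (\ref{Ft}) give
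$$f_t'(1-)=e^t\qquad\mbox{and}\qquad f_t'(0)=e^{-\alpha t}.$$
Fix $t_0\in T\setminus\{0\}$, and let $\cG$ be the maximal commutative family containing $f_{t_0}$. By Lemma \ref{lempoincare}, we have $g_{e^t}=f_t$ for all $t\ge 0$. Theorem \ref{thm1} now shows that $\cG=\{f_t,t\in T\}$, so that $S(\cG)=S$ and the exponent is $0$. By Lemmas \ref{lemmom} and \ref{lemfix}, each derivative of $\psi$, $F_t$ and $h$ is bounded on $[0,1)$. The same then holds for $f_t$, so all moments are finite.\hspace*{\fill}$\square$

\section{Conjugates of monomials: the B\"ottcher case}\label{secboettcher}

We now conjugate the maps $y\mapsto y^n$. These do not lie in a continuous semigroup of generating functions, and the series $E(y)-E(y^n)$ in (\ref{deriv}) will have negative coefficients at multiples of $n$. We have to show that composition with $h$ removes them.

\subsection{A class of conjugacies and a ratio inequality}

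Let $\cE$ be the set of series $E(y)=\sum_{j\ge 1}\eta_jy^j/j$ with real $\eta_j$ such that, setting $\eta_0=0$,
$$\|E\|=\sum_{j\ge 1}|\eta_j-\eta_{j-1}|<\infty\qquad\mbox{and}\qquad a(E)=\lim_{j\rightarrow\infty}\eta_j>0.$$
For $E\in\cE$ and $\psi$, $h$ as in (\ref{psih}), we consider the commuting homeomorphisms
\begin{equation}\label{fn}
f_n=f_n^E=\psi(h^n),\qquad\mbox{with }f_n'=nh^{n-1}\exp\{E(h)-E(h^n)\},\qquad n\in\bN.
\end{equation}
Each $f_n$ is analytic at $0$, where it has a zero of order $n$.

\begin{lemm}\label{lemreg}
Let $E\in\cE$ and $a=a(E)$.
\begin{enumerate}
\item[\rm(a)] We have $f_n'(1-)=n^{1+a}$. As $u\downarrow 0$, the functions $e^{-E(e^{-u})}$ and $1-\psi(e^{-u})$ vary regularly with indices $a$ and $1+a$.
\item[\rm(b)] The Taylor coefficients of $\psi$ are absolutely summable.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) Let $x>0$. The weights $(y^j-y^{jx})/j$ all have the same sign. As $y\uparrow 1$, each tends to $0$ and their sum tends to $\log x$. Hence $E(y)-E(y^x)\rightarrow a\log x$. This gives the first two claims, and the third follows by integration.

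(b) Let $|y|<1$ and $k=\lceil 1/|1-y|\rceil$. Then $|\sum_{j<k}\eta_j(y^j-1)/j|\le\|E\|$, and summation by parts gives $|\sum_{j\ge k}\eta_jy^j/j|\le 4\|E\|$. The sums $\sum_{j<k}\eta_j/j$ are bounded below, as $a>0$. So ${\rm Re}\,E$ is bounded below and $\psi'$ is bounded in the disc. Now apply Parseval's identity and the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemm}\label{lemratio}
Let $E\in\cE$ and $\rho\in\bN$ be such that $\eta_j\ge 1/\rho$ for all $j\ge 1$. Then
\begin{equation}\label{ratio}
h^{j+1}\preceq\frac{j+1}{j+1-\rho}\,h^j\qquad\mbox{for all $j\ge\rho$.}
\end{equation}
\end{lemm}
\begin{proof}
Let $G(y)=\frac{j+1}{j+1-\rho}y^j-y^{j+1}$. For $1\le p\le\rho$, we have $G^{(p)}\succeq(j+1)_p\,y^{j-p}(1-y)$. Also $(1-y)e^{\rho E}=\exp\{\sum_k(\rho\eta_k-1)y^k/k\}\succeq 0$. Hence $e^{\rho E}G^{(p)}\succeq 0$. In (\ref{Qp}), we have $Q_\rho=\sum_{p=1}^\rho A_pG^{(p)}$ for some series $A_p\succeq 0$, so $(G\circ h)^{(\rho)}\succeq 0$. The coefficients of $G\circ h$ of degree less than $\rho$ vanish.
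\end{proof}

\begin{rem}
Let $\beta\le 1/2$ and $\eta_j=1/\beta-1$ for all $j\ge 1$. Then $h(z)=1-(1-z)^\beta$, and $f_n$ is given by (\ref{explicit}). Lemma \ref{lemratio} applies with $\rho=1$ and says that $h^j/j$ decreases for $\preceq$. So $h^{nk}/k\preceq\sum_{n(k-1)<j\le nk}h^j/j$. Summing over $k$, we get $E(h^n)\preceq E(h)$. Hence (\ref{explicit}) is indeed a generating function.
\end{rem}

\subsection{Families with all minimal family sizes}

To reach exponents close to $1$, we let $\eta_j$ grow linearly over a long initial stretch.

\begin{prop}\label{propbase}
For $a>0$ and $J\in\bN$, let $E(y)=\sum_{j\ge 1}\eta(j)y^j/j$, where
$$\eta(x)=\frac{ax}{4J}\quad\mbox{for $0\le x\le 2J$,}\qquad\eta(x)=a\left(1-\frac{J}{x}\right)\quad\mbox{for $x\ge 2J$.}$$
If $J$ is large enough in terms of $a$, then $E(h^n)\preceq E(h)$ for all $n\in\bN$.
\end{prop}
\begin{proof}
Fix integers $r\ge\max\{4,2/a,\exp(2^{16}/a^2)\}$ and $J\ge\max\{64r(r+1),ra\}$. Let $n\ge 2$ and
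$$G(y)=E(y)-E(y^n)=\sum_{j\ge 1}\gamma_jy^j,\qquad\omega(x)=a\min\{1,nJ/x\}.$$
Note that $\omega$ is non-increasing and that $n\eta(x/n)/x\le\omega(x)/J$. Therefore
\begin{equation}\label{gamma}
\gamma_j\ge 0\quad\mbox{for $j\le 2J$,}\qquad\gamma_j\ge-\omega(j)/J\quad\mbox{for all $j$.}
\end{equation}
In particular, the coefficients of $G\circ h$ of degree less than $r$ are non-negative. By (\ref{Qp}), it remains to show that $e^{rE}Q_r\succeq 0$. Let $\kappa=ra/(4J)$. Since $r\eta(k)\ge\min\{\kappa k,1\}\ge 1-(1-\kappa)^k$, we have $rE\succeq\log(1+\kappa y/(1-y))$. So it suffices to prove
\begin{equation}\label{goal}
\left(1+\frac{\kappa y}{1-y}\right)Q_r\succeq 0.
\end{equation}

\emph{Step 1: partial sums.} We first check that
\begin{equation}\label{slack}
\eta(x)-\eta(x/n)\ge\omega(x)/16\qquad\mbox{for $x\ge J/2$.}
\end{equation}
Indeed, the left-hand side is at least $ax/(8J)$ on $[J/2,2J]$, at least $a(1-J/x-x/(8J))\ge a/4$ on $[2J,4J]$, at least $3a/4-a/2$ on $[4J,2nJ]$, and equal to $aJ(n-1)/x$ beyond $2nJ$.

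For $1\le p\le r$, let $s_p(l)=\sum_{j\le l}(j)_p\gamma_j$, so that $G^{(p)}/(1-y)=\sum_ls_p(l)y^{l-p}$. Let $l\ge J$. As $x^{p-1}\eta(x)$ is non-decreasing, comparison with integrals gives
\begin{align*}
\sum_{j\le l}(j)_p\frac{\eta(j)}{j}&\ge\int_0^{l-p}x^{p-1}\eta(x)dx\ge\int_0^lx^{p-1}\eta(x)dx-pal^{p-1},\\
\sum_{k\le l/n}(nk)_p\frac{\eta(k)}{k}&\le\int_0^lx^{p-1}\eta(x/n)dx+nl^{p-1}\eta(l/n).
\end{align*}
The two error terms add up to at most $(p+1)l^p\omega(l)/J$. Using (\ref{slack}) on $[l/2,l]$, we obtain
\begin{equation}\label{sp}
s_p(l)\ge l^p\omega(l)\left(\frac{1}{32p}-\frac{p+1}{J}\right)\ge\frac{l^p\omega(l)}{64p}\qquad\mbox{for $l\ge J$.}
\end{equation}
Together with (\ref{gamma}), this shows that $G^{(p)}/(1-y)\succeq 0$.

\emph{Step 2: the terms of $Q_r$ that are linear in $E$.} We have
$$[y^{l-p-1}]E'G^{(p)}=\sum_{k\ge 1}\big(\eta(k)-\eta(k-1)\big)s_p(l-k),$$
and all summands are non-negative. Let $l\ge 3J/2$. There are at least $J/(8p)$ indices $k\le J/(4p)$. For each of them, $\eta(k)-\eta(k-1)=a/(4J)$, $l-k\ge J$ and $(l-k)^p\ge l^p/2$. By (\ref{sp}),
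\begin{equation}\label{EG}
[y^{l-p-1}]E'G^{(p)}\ge 2^{-12}ap^{-2}l^p\omega(l).
\end{equation}
Write $Q_p=G^{(p)}+P_p$. Then $P_1=0$ and $P_{p+1}=P_p'+pE'G^{(p)}+pE'P_p$. By induction, $P_p\succeq 0$ for $p\le r$, and
$$P_r\succeq\sum_{p=1}^{r-1}p\left(E'G^{(p)}\right)^{(r-1-p)}.$$
Since $(l-p-1)_{r-1-p}\ge l^{r-1-p}/2$ and $\sum_{p<r}1/p\ge\log r$, we deduce from (\ref{EG}) that
\begin{equation}\label{Pr}
[y^{l-r}]P_r\ge 2^{-13}a(\log r)\,l^{r-1}\omega(l)\qquad\mbox{for $l\ge 3J/2$.}
\end{equation}

\emph{Step 3: conclusion.} By Steps 1 and 2, the left-hand side of (\ref{goal}) is $\succeq G^{(r)}+\kappa yP_r/(1-y)$. The coefficient of $y^{l-r}$ in this series is non-negative for $l\le 2J$, by (\ref{gamma}). For $l>2J$, we have
$$\sum_{3l/4\le k<l}k^{r-1}\ge\frac{(l-1)^r-(3l/4)^r}{r}\ge\frac{l^r}{2r}.$$
So, by (\ref{gamma}) and (\ref{Pr}), the coefficient is at least
$$-\frac{l^r\omega(l)}{J}+\frac{ra}{4J}\,2^{-13}a(\log r)\,\omega(l)\frac{l^r}{2r}=\frac{l^r\omega(l)}{J}\left(2^{-16}a^2\log r-1\right)\ge 0.$$
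This proves (\ref{goal}).
\end{proof}

\subsection{Admissible perturbations}

If $h=h_E$ is a generating function, we write $A\preceq_hB$ for $A\circ h\preceq B\circ h$. This is implied by $A\preceq B$.

\begin{defi}
Let $D\subset\bN$. We call $E\in\cE$ \emph{$D$-admissible} if $h=h_E$ is a generating function that satisfies (\ref{ratio}) for some $\rho\in\bN$, and if $E(y^n)\preceq_hE(y)$ for all $n\in D$.
\end{defi}

By (\ref{fn}), $f_n^E$ is then a generating function for all $n\in D$. The series of Proposition \ref{propbase} is $\bN$-admissible, by Lemma \ref{lemratio}. If $E$ is $D$-admissible and $\Delta\in\cE$ satisfies
\begin{equation}\label{incr}
\Delta\succeq_h0\qquad\mbox{and}\qquad\Delta(y)-\Delta(y^n)\succeq_h0\quad\mbox{for all $n\in D$,}
\end{equation}
then $E+\lambda\Delta$ is $D$-admissible for all $\lambda\ge 0$. Indeed, by Lemma \ref{lemconj}(b), $h$ is replaced by $h\circ g$ for a generating function $g$, which preserves all the inequalities.

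In the rest of this subsection, $E$ is $D$-admissible. For $q,X\in\bN$ and $H\colon[0,\infty)\rightarrow[0,1]$, let
$$R_q^H(X;y)=\sum_{k\ge 1}H\left(\frac{qk}{X}\right)\frac{y^{qk}}{k},\qquad U_X(y)=\sum_{j\ge X}\frac{y^j}{j^2}.$$
The first series is a Riemann sum of mesh $q$, and $R_1^H(X;y^n)=R_n^H(nX;y)$. We usually omit $y$.

\begin{lemm}\label{lemriemann}
Let $H$ be Lipschitz, with $xH'(x)$ essentially bounded, and let $H$ vanish on $[0,x_0]$ for some $x_0\in\bN$. There is a constant $C_H$, depending only on $H$ and $\rho$, such that
$$\pm\left(R_q^H(X)-R_1^H(X)\right)\preceq_hC_H\,q\,U_{x_0X}\qquad\mbox{for all $q\ge 1$ and $X\ge 2\rho$.}$$
\end{lemm}
\begin{proof}
Fix a degree $l$, and let $v_j=[z^l]h^j$ and $w_j=H(j/X)v_j/j$. Then $w_j=0$ for $j\le x_0X$ and for $j>l$. Therefore
$$\Big|q\sum_kw_{qk}-\sum_jw_j\Big|\le q\sum_j|w_{j+1}-w_j|=2q\sum_{j\ge x_0X}(w_{j+1}-w_j)^+.$$
For $j\ge 2\rho$, we have $v_{j+1}\le(1+2\rho/j)v_j$ by (\ref{ratio}). Also $H((j+1)/X)\le H(j/X)+C/j$, where $C$ bounds $|xH'(x)|$. So $(w_{j+1}-w_j)^+\le(2C+2\rho)v_j/j^2$.
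\end{proof}

The errors in Lemma \ref{lemriemann} will be absorbed by multiples of
$$\Pi_X=R_1^{H_0}(X),\qquad\mbox{where }H_0(x)=(1-1/x)^+.$$
Note that $\Pi_X\in\cE$, with $\|\Pi_X\|=a(\Pi_X)=1$, and that $\Pi_X\succeq XU_{2X}$.

\begin{lemm}\label{lempad}
For all sufficiently large $X$ and all $n\ge 2$, we have
$$\Pi_X(y)-\Pi_X(y^n)\succeq_h\frac{X}{8}\left(U_{2X}+nU_{nX}\right).$$
In particular, $\Pi_X$ satisfies {\rm(\ref{incr})}.
\end{lemm}
\begin{proof}
The coefficient of $y^j$ in $\Pi_X-\Pi_{nX}$ is non-negative. It is at least $X/j^2$ for $j\ge 2X$, and equal to $(n-1)X/j^2$ for $j\ge nX$. Hence $\Pi_X-\Pi_{nX}\succeq(X/4)(U_{2X}+nU_{nX})$. By Lemma \ref{lemriemann}, $\Pi_X(y^n)\preceq_h\Pi_{nX}+C_{H_0}nU_{nX}$. So the claim holds for $X\ge\max\{2\rho,8C_{H_0}\}$.
\end{proof}

\subsection{Removal of one minimal family size}

\begin{prop}\label{propremove}
Let $i\ge 2$, and let $D\subset\bN$ be a multiplicative semigroup that contains $1$ and all integers greater than $i$, but not $i$. Let $E$ be $D$-admissible, $\delta>0$ and $K\in\bN$. Then there is $\Delta\in\cE$, with $\|\Delta\|\le\delta$ and no terms of degree at most $K$, such that $E+\Delta$ is $D$-admissible and $f_i^{E+\Delta}$ has a negative Taylor coefficient at $0$.
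\end{prop}

To detect the negative coefficient, we magnify a neighbourhood of $z=1$ and apply Bernstein's theorem to the derivative. Offspring and immigration distributions are identified by an argument of this kind in \cite[Theorem 4.2]{DuW} and \cite[Theorem 3]{CaW}.

\begin{proof}
Let $a=a(E)$, $\psi=\psi_E$ and $h=h_E$. With $\Gamma=\log D\cup[\log(i+1),\infty)$, define
$$H(x)=\left(1-\frac{{\rm dist}(\log(x/4),\Gamma)}{\log(1+1/i)}\right)^+.$$
This function is Lipschitz, vanishes on $[0,2]$ and equals $1$ on $[4(i+1),\infty)$. For $n\in D$, we have $\Gamma+\log n\subset\Gamma$, and so $H(nx)\ge H(x)$ for all $x$. On the other hand, $H(4)=1$ and $H(4i)=0$.

For $N\in\bN$, write $\psi(y)^N=\sum_{k\ge 1}b_ky^k$. By Lemma \ref{lemreg}(b), $b=\sum_k|b_k|$ is finite, and $\sum_kb_k=1$. For $M\in\bN$, set
$$\Delta_M=\sum_{k\ge 1}b_kR_1^H(kM)+\frac{16C_H}{M}\sum_{k\ge 1}|b_k|\,\Pi_{kM}.$$
Then $\Delta_M\in\cE$, it has no terms of degree at most $M$, and $\|\Delta_M\|$ is bounded uniformly in $M$. We will take $\Delta=\varepsilon\Delta_M$, choosing first $N$ large, then $\varepsilon$ small, and then $M$ large.

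\emph{Step 1: $\Delta_M$ satisfies {\rm(\ref{incr})} for large $M$.} For $X\in\bN$, let
$$\Sigma_X(y)=\sum_{k\ge 1}b_kR_k^H(kX;y)=\sum_{j\ge 1}\frac{H(j/X)}{j}\psi(y^j)^N,\qquad\mbox{so that }\Sigma_X\circ h=\sum_{j>2X}\frac{H(j/X)}{j}(f_j^E)^N.$$
Let $M\ge i$. Then $f_j^E\succeq 0$ for all $j>2M$. Hence $\Sigma_M\succeq_h0$, and $\Sigma_M-\Sigma_{nM}\succeq_h0$ for $n\in D$.

By Lemma \ref{lemriemann}, replacing $R_k^H(kM)$ by $R_1^H(kM)$ causes an error of at most $C_HkU_{2kM}\preceq(C_H/M)\Pi_{kM}$, in the order $\preceq_h$. This proves $\Delta_M\succeq_h0$. Now let $n\in D\setminus\{1\}$. Three applications of Lemma \ref{lemriemann} show that replacing $R_k^H(kM)-R_k^H(knM)$ by
$$R_1^H(kM;y)-R_1^H(kM;y^n)=R_1^H(kM)-R_n^H(knM)$$
causes an error of at most
$$C_H\big(kU_{2kM}+(k+n)U_{2knM}\big)\preceq 2C_Hk\big(U_{2kM}+nU_{knM}\big)\preceq_h\frac{16C_H}{M}\big(\Pi_{kM}(y)-\Pi_{kM}(y^n)\big),$$
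where the last step is Lemma \ref{lempad}. Multiplying by $|b_k|$ and summing, we get $\Delta_M(y)-\Delta_M(y^n)\succeq_h0$. So $\widetilde{E}=E+\varepsilon\Delta_M$ is $D$-admissible. We denote the associated objects by $\widetilde{c}$, $\widetilde{\psi}$ and $\widetilde{f}_i$.

\emph{Step 2: the limit $M\rightarrow\infty$.} Let $u>0$. At $y=e^{-u/M}$, the series $R_1^H(kM)$ and $\Pi_{kM}$ are bounded by $\sum_{j>M}e^{-uj/M}/j\le 1+\log^+(1/u)$. By convergence of Riemann sums and dominated convergence,
$$\Delta_M(e^{-u/M})\rightarrow\Theta(u)=\sum_{k\ge 1}b_k\int_0^\infty H(x)e^{-kux}\frac{dx}{x}=\int_0^\infty H(x)\psi(e^{-ux})^N\frac{dx}{x}.$$
So (\ref{fn}) and Lemma \ref{lemreg}(a) give
\begin{equation}\label{lim1}
\widetilde{f}_i'\left(\widetilde{\psi}(e^{-u/M})\right)\rightarrow i^{1+a}e^{\varepsilon\Xi_N(u)},
\end{equation}
where
$$\Xi_N(u)=\Theta(u)-\Theta(iu)=\int_0^\infty\big(H(x)-H(x/i)\big)\psi(e^{-ux})^N\frac{dx}{x}.$$
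Let $\varepsilon\le 1/(4b)$ and $\tau_M=e^{-E(e^{-1/M})}/(\widetilde{c}M)$. Since $\Delta_M\rightarrow 0$ uniformly on $[0,1/2]$, the constants $\widetilde{c}$ stay away from $0$, and $\tau_M\rightarrow 0$. Furthermore,
\begin{align}
\frac{1-\widetilde{\psi}(e^{-u/M})}{\tau_M}&=\int_0^ue^{E(e^{-1/M})-E(e^{-v/M})}\,e^{-\varepsilon\Delta_M(e^{-v/M})-v/M}dv\nonumber\\
&\rightarrow\theta_\varepsilon(u)=\int_0^uv^ae^{-\varepsilon\Theta(v)}dv.\label{lim2}
\end{align}
Here the first factor of the integrand tends to $v^a$ uniformly on $(0,u]$, by regular variation with positive index \cite[Theorem 1.5.2]{BGT}. The second factor is at most $2\max\{1,v^{-1/2}\}$ for large $M$. Note that $\theta_\varepsilon$ is an increasing homeomorphism of $(0,\infty)$, and that $\theta_\varepsilon(u)\rightarrow u^{1+a}/(1+a)$ as $\varepsilon\downarrow 0$.

\emph{Step 3: choice of the parameters.} Call a function on $(0,\infty)$ \emph{alternating} if for each $p\ge 1$ its forward differences of order $p$, multiplied by $(-1)^p$, are non-negative. This property is preserved by pointwise limits, by dilations of the argument and by increasing affine maps of the values. The function
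$$\chi(s)=\int_0^\infty\big(H(x)-H(x/i)\big)\exp\{-sx^{1+a}\}\frac{dx}{x}$$
is not alternating. Otherwise, since $\chi(\infty)=0$, it would be completely monotone, and so the Laplace transform of a positive measure by Bernstein's theorem \cite[Section XIII.4]{Fel}. This contradicts the uniqueness of Laplace transforms, as $H(x)-H(x/i)$ is continuous, has compact support in $(0,\infty)$ and equals $-1$ at $x=4i$.

Define $u_N$ by $1-\psi(e^{-u_N})=1/N$. By Lemma \ref{lemreg}(a), $\Xi_N(u_Ns^{1/(1+a)})\rightarrow\chi(s)$ as $N\rightarrow\infty$. So we can fix $N$ such that $s\mapsto\Xi_N(s^{1/(1+a)})$ is not alternating. Next,
$$\frac{1}{\varepsilon}\left(\exp\left\{\varepsilon\,\Xi_N(\theta_\varepsilon^{-1}(s))\right\}-1\right)\rightarrow\Xi_N\left(((1+a)s)^{1/(1+a)}\right)\qquad\mbox{as $\varepsilon\downarrow 0$.}$$
So we can fix $\varepsilon\le 1/(4b)$, with $\varepsilon\sup_M\|\Delta_M\|\le\delta$, such that $\exp\{\varepsilon\,\Xi_N\circ\theta_\varepsilon^{-1}\}$ is not alternating.

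Suppose that $\widetilde{f}_i\succeq 0$ for infinitely many $M$. For these $M$, the functions $s\mapsto\widetilde{f}_i'(1-\tau_Ms)$ are completely monotone on $(0,1/\tau_M)$. By (\ref{lim1}), (\ref{lim2}) and monotonicity, they converge pointwise on $(0,\infty)$ to the continuous function $i^{1+a}\exp\{\varepsilon\,\Xi_N\circ\theta_\varepsilon^{-1}\}$. This limit is then alternating, a contradiction. Hence $\Delta=\varepsilon\Delta_M$ has the required properties for all sufficiently large $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

${\rm(i)}\Rightarrow{\rm(ii)}$: This is part of Theorem \ref{thm1}.

${\rm(ii)}\Rightarrow{\rm(i)}$: Let $a=1/\beta-1$. The sets $D_i=D\cup\{i+1,i+2,\ldots\}$ are semigroups that decrease from $D_1=\bN$ to $D$. We will construct $D_i$-admissible series $E_i$ with $a(E_i)=(1-2^{-i})a$.

First note that $z\mapsto cf_n^E(z/c)$ is the conjugate of $y\mapsto y^n$ by $y\mapsto\int_0^ye^{-E(x)}dx$. So the signs of the Taylor coefficients of $f_n^E$ up to degree $K$ depend only on the coefficients of $E$ up to degree $K$.

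Take $E_1$ from Proposition \ref{propbase}, applied with $a/2$. Let $i\ge 2$, and suppose that $E_{i-1}$ has been constructed, together with a negative coefficient of $f_n^{E_{i-1}}$ for each $n\notin D$ with $n<i$. Let $K$ exceed the degrees of these coefficients. If $i\notin D$, take $\Delta$ from Proposition \ref{propremove}, applied to $D_i$, $E_{i-1}$, $\delta=2^{-i}a$ and $K$. If $i\in D$, take $\Delta=0$. Then set
$$E_i=E_{i-1}+\Delta+\lambda\Pi_X,$$
where $\lambda\in[0,2^{-i}a]$ is such that $a(E_i)=(1-2^{-i})a$. For $X$ large, $E_i$ is $D_i$-admissible by Lemma \ref{lempad}, and all the negative coefficients selected so far remain negative, including one of $f_i$ if $i\notin D$.

Since $\|E_i-E_{i-1}\|\le 2^{1-i}a$, the $E_i$ converge in norm to some $E\in\cE$ with $a(E)=a$. In particular, they are uniformly bounded below on $[0,1)$. Hence $\psi_{E_i}\rightarrow\psi_E$ uniformly, and $f_n^{E_i}\rightarrow f_n=f_n^E$ pointwise on $[0,1]$. So $f_n$ is a generating function for $n\in D$. For $n\notin D$, it has a negative Taylor coefficient at $0$, by construction. By Lemma \ref{lemreg}(a), we have $f_n'(1-)=n^{1/\beta}$ for all $n\in\bN$.

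Fix $n_0\in D\setminus\{1\}$, and let $\cG$ be the maximal commutative family containing $f_{n_0}$. Since $d(f_{n_0})=n_0$, the exponent of $\cG$ is $\beta$. So every element of $S(\cG)$ is of the form $n^{1/\beta}$ with $n\in\bN$. By Lemma \ref{lempoincare}, we have $g_{n^{1/\beta}}=f_n$ for all $n\in\bN$. Theorem \ref{thm1} now gives $\cG=\{f_n,n\in D\}$, as required.\hspace*{\fill}$\square$

\begin{rem}
For these families, the continuous map $s\mapsto\varphi^{-1}(\psi_E(e^{-s^\beta}))$ commutes with multiplication by $n^{1/\beta}$ for all $n\in\bN$, so it is linear. Hence $\varphi(s)=\psi_E(e^{-Cs^\beta})$ for some $C>0$, and $-\log\varphi(s)=Cs^\beta+O(1)$ as $s\rightarrow\infty$. For a general offspring distribution in the B\"ottcher case, the leading term carries a multiplicatively periodic factor, see \cite{BiB}. Our examples show that this factor can be exactly constant for every $\beta\in(0,1)$.
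\end{rem}

\end{document}
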